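\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\conf}{conf}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}
\let\le=\leqslant
\let\ge=\geqslant

\title{Perpetual voting in which every voter pays only for her own conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perpetual voting, the same voters take one decision after another without knowing future ballots. Kozachinskiy, Shen and Steifer asked for a rule under which no voter is dissatisfied often. They found one for a constant number of options, assuming that no small group is often in conflict. We answer their question for any number of options and with no assumption on the ballots. To each voter we attach a \emph{conflict index}, which measures her involvement in groups that have many conflicts per member. Even in hindsight, no decisions keep all voters below the largest index. We give a deterministic polynomial-time rule under which a voter of index $\kappa$ is dissatisfied $O((1+\kappa)\ln k\,\ln N\,\ln T)$ times, for $k$ options, $T$ rounds and $N\ge\ln T$ voters. The product of the three logarithms is optimal. We also classify all domains of ballots, with finitely or infinitely many options. Bounded conflicts give sublinear dissatisfaction exactly when the domain has the colorful Helly property, and the optimal growth is then $T^{1-1/h}$, where $h$ is the ordinary Helly number.
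\end{abstract}

\section{Introduction}

The residents of a house share a common room, and every week they vote on how to use it. There are dozens of proposals. Each resident marks those she can accept, one proposal is adopted, and whoever did not mark it is \emph{dissatisfied} that week. Nobody knows what will be proposed or wanted next week.

Some residents quarrel all the time, and no voting method can please them. But consider a resident who has crossed each of her neighbors only once or twice. She would not be content to hear that she loses no more often than the quarrelsome ones. She wants a promise that depends on her own disagreements.

Repeated decisions of this kind were named \emph{perpetual voting} by \citet{lackner}. Much of the subsequent work concerns proportionality. \citet{lacknermaly} studied it for weighted approval methods, including the \emph{loss-based} ones, where the weight of a voter is a function of her past dissatisfaction. \citet{bulteau} and \citet{chandak} studied guarantees for groups that agree, and \citet{borodin} studied incentives. Minimizing the largest dissatisfaction is NP-hard even when all ballots are known \citep{elkind}.

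Our starting point is the work of \citet{kss}, also discussed by \citet{shen}. Suppose there are $k$ options, $N$ voters and $T$ rounds, and every group of at most $k$ voters lacks a commonly approved option in at most $C$ rounds. For constant $k$, they showed by a Kolmogorov complexity argument that dissatisfaction $T^{1-1/k}C^{1/k}$ can be guaranteed, up to polylogarithmic factors. They also showed that the exponent is optimal, and gave an efficient rule with a larger exponent.

This leaves three gaps. The bound is linear in $T$ once $k\ge\log T$. For a given sequence of ballots, $C$ locates the best possible dissatisfaction only between $C/k$ and $T^{1-1/k}C^{1/k}$. Finally, one quarrelsome pair voids the guarantee for everybody.

\subsection{Our contribution.}
We consider the following form of the problem.

\smallskip\noindent
\textbf{Question:} \textit{With many options and arbitrary ballots, can every voter be promised a dissatisfaction that depends only on the conflicts in which she takes part?}
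\smallskip

The answer is yes. A group of $s$ voters that fails to agree in $\kappa s$ rounds always has a member who is dissatisfied $\kappa$ times. We define the conflict index of a voter as the largest $\kappa$ for which she belongs to such a group and herself clashes with it at least $\kappa$ times. Our main result is an efficient rule that keeps every voter within a product of three logarithms of her own index. We also prove that this product cannot be improved.

The proof has two parts. First we suppose that each voter is given a tolerance, and that no group has more conflicts than the total tolerance of its members. This condition, reminiscent of Hall's, is necessary for respecting the tolerances. We show that it is sufficient up to logarithms, even online. Then we find suitable tolerances during the play. The rule raises the tolerance of a voter only when it holds a group proving that her index is larger.

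Last, we return to bounded conflicts and determine for which domains of ballots they help. The exponent turns out to be governed by the Helly number and not by the number of options.

Several tools are borrowed. Our problem is a case of online load balancing, where the largest load can be kept within an optimal factor $O(\log N)$ of the offline optimum \citep{aspnes,azar,im}. That comparison neither describes the optimum nor protects voters who are better off than the worst one. Our basic rule is a form of the greedy $\ell_p$ rule of \citet{awerbuch}, and our sampling step is the $\varepsilon$-net argument of \citet{haussler}. The lower bounds repeat a hard instance on the unhappy voters, as in \citet{azar}. One of these instances has many scales, in the spirit of \citet{pyber}.

\section{Formal setting and contributions}

A \emph{domain} consists of a nonempty set $O$ of options and a family of subsets of $O$, called \emph{ballots}, that includes $O$ itself. By \emph{voting with $k$ options} we mean that $|O|=k\ge2$ and all subsets are ballots. There are $N\ge2$ agents and $T\ge3$ rounds. In round $r$:
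\begin{itemize}
\item the Adversary gives each agent $i$ a ballot $B_i^r$, the set of options she approves;
\item the Decision Maker chooses an option $\theta^r\in O$.
\end{itemize}
The dissatisfaction $D_i$ of agent $i$ is the number of rounds with $\theta^r\notin B_i^r$.

A finite family of ballots, or a group of agents casting them, is \emph{in conflict} if no option lies in all these ballots. We write $\conf(S)$ for the number of rounds in which the group $S$ is in conflict. An agent $i\in S$ \emph{clashes with $S$} in a round if some $S'\subseteq S$ is not in conflict while $S'\cup\{i\}$ is. Equivalently, $i$ belongs to an inclusion-minimal subgroup of $S$ that is in conflict. For two options and nonempty ballots, this means that she and some member of $S$ insist on opposite options. Let $\cl(i,S)$ be the number of such rounds. Being in conflict and clashing are both preserved when $S$ grows.

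The \emph{conflict density} of a play and the \emph{conflict index} of agent $i$ are
\[
\gamma=\max_{S\ne\varnothing}\frac{\conf(S)}{|S|},\qquad
\kappa_i=\max_{S\ni i}\ \min\Big\{\frac{\conf(S)}{|S|},\ \cl(i,S)\Big\}.
\]
They depend only on the ballots.

\begin{prop}\label{prop:index}
\textup{(a)} For any decisions, $\max_iD_i\ge\gamma=\max_i\kappa_i$.

\textup{(b)} Suppose that minimal groups in conflict have at most $h$ members, and that each group containing $i$ is such a minimal group in at most $C_i$ rounds. Then $\kappa_i\le T^{1-1/h}C_i^{1/h}$.
\end{prop}
\begin{proof}
(a) Whenever $S$ is in conflict, one of its members is dissatisfied, so $\max_iD_i\ge\gamma$. Clearly $\kappa_i\le\gamma$. If $S$ attains $\gamma$ and $i\in S$, then $\conf(S)-\conf(S\setminus\{i\})\ge\gamma$. Hence $\cl(i,S)\ge\gamma$ and $\kappa_i=\gamma$.

(b) A group of size $s$ has at most $s^{h-1}$ subgroups of size at most $h$ containing $i$. It remains to note that $\min\{T/s,\,C_is^{h-1}\}\le(T/s)^{1-1/h}(C_is^{h-1})^{1/h}=T^{1-1/h}C_i^{1/h}$.
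\end{proof}

Our main result places no restriction on the Adversary.

\begin{theorem}\label{thm:main}
In voting with $k$ options, the Decision Maker has a deterministic strategy, computable in time polynomial in $k$, $N$ and $T$, such that in every play and for every agent $i$,
\[
D_i=O\big((1+\kappa_i)\cdot\ln k\cdot\ln(N\ln T)\cdot\ln T\big).
\]
The constant is absolute.
\end{theorem}

By Proposition~\ref{prop:index}(a), the conflict density thus determines the best possible maximal dissatisfaction of \emph{every} sequence of ballots, up to logarithms. By part (b) with $h=k$, each agent gets the rate of \citet{kss} in terms of her own conflicts, whatever happens among the others.

\begin{remark}
The horizon need not be known. Restart the strategy with the guesses $T=4,16,256,\dots$, squaring each time. The index of an agent in a segment is at most her index in the whole play. The bounds for the segments grow geometrically, so their sum has the order of the last one.
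\end{remark}

No rule that looks only at past dissatisfaction can do this. A loss-based method gives agent $i$ a weight $f(D_i)>0$, where $D_i$ is her dissatisfaction so far, and chooses an option of maximal approving weight.

\begin{prop}\label{prop:loss}
For every loss-based method, even with $f$ depending on $T$, there is a play with two options and $T+1$ agents in which some agent has $\kappa_i\le\sqrt T$ and $D_i\ge\lfloor T/2\rfloor$.
\end{prop}
\begin{proof}
Let $m=\lfloor T/2\rfloor$, and let $j$ maximize $f$ on $\{0,\dots,m\}$. In the first $j$ rounds, everybody except $i$ approves nothing. In each of the next $m$ rounds, $i$ approves only the first option, and two agents not used before approve only the second. All other ballots approve both options. Agent $i$ loses all these $m$ rounds. Since $\cl(i,S)\le|S|$ and $\conf(S)\le T$, we have $\kappa_i\le\sqrt T$.
\end{proof}

Nevertheless, a simple weighted rule is the engine of our strategy. Fix \emph{tolerances} $\tau_i\ge1$, write $\tau(S)=\sum_{i\in S}\tau_i$, and put $p=\lceil\ln N\rceil$. The \emph{power rule} gives agent $i$ the weight
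\[
w_i=\frac1{\tau_i}\Big(p+\frac{D_i}{\tau_i}\Big)^{p-1},
\]
where $D_i$ is her dissatisfaction so far. It chooses an option whose disapprovers have the least total weight.

Its guarantee depends on the domain through one number. Given nonnegative weights $w_i$ on a finite set, a \emph{$w$-sample} contains each $i$ independently with probability $\min\{1,w_i\}$. A domain has \emph{dimension at most $d$} if the following holds for every finite weighted list of ballots: if each option is disapproved by total weight at least $d$, then a $w$-sample is in conflict with probability at least $1/2$. The sample misses all disapprovers of a fixed option with probability at most $e^{-d}$. So with $k$ options we may take $d=\ln 2k$.

\begin{theorem}\label{thm:hall}
Let the domain have dimension at most $d$, and let $G>0$. If the Decision Maker follows the power rule and the play satisfies $\conf(S)\le G\,\tau(S)$ for all $S$, then for every $i$,
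\[
D_i\le30\,\tau_i\max\{p,\ 4X\ln(1+T/X)\},\qquad\text{where } X=Gdp.
\]
\end{theorem}

The rule does not need to know $G$, $d$ or $T$. The hypothesis with $G=1$ is necessary for any decisions to achieve $D_i\le\tau_i$ for all $i$. For $k$ options and unit tolerances, the theorem gives dissatisfaction $o(T)$ whenever $(1+\gamma)\ln k\ln N=o(T)$. Its bound is tight.

\begin{theorem}\label{thm:lower}
Let $k\ge4$, $N\ge T^2$, $G\ge2\log_2T$ and $X=G\ln k\ln N$. In voting with $k$ options, the Adversary can keep $\gamma\le G$ and force $\max_iD_i=\Omega(X\ln(1+T/X))$. The constant is absolute.
\end{theorem}

In this range, the value of the game with conflict density at most $G$ is therefore $\Theta(X\ln(1+T/X))$. Take $G=\sqrt T$ and $\ln k,\ln N\le T^{1/5}$. Then all indices are at most $G$, and somebody is dissatisfied $\Omega(G\ln k\ln N\ln T)$ times. So the factor in Theorem~\ref{thm:main} is optimal. We do not determine the exact value for $k\le3$ or for $G<2\log_2T$.

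We finish with bounded conflicts in an arbitrary domain. Call a play \emph{$(s,C)$-bounded} if $\conf(S)\le C$ whenever $|S|\le s$. The condition of \citet{kss} is the case $s=k$. The \emph{Helly number} $h$ of a domain is the supremum of the sizes of minimal families of ballots in conflict. To exclude trivial domains we assume $h\ge2$. The domain has the \emph{colorful Helly property} if there is an $m$ such that, from any $m$ finite families in conflict, one can pick one ballot each so that the picked ballots are in conflict.

\begin{theorem}\label{thm:domains}
\textup{(a)} Suppose that a domain has the colorful Helly property. Then $h$ is finite. For integers $C\ge1$ and $N\ge h^2T$, the least maximal dissatisfaction that can be guaranteed in $(h,C)$-bounded plays is
\[
\Theta\big(\min\{T,\ T^{1-1/h}(C\ln N)^{1/h}\}\big),
\]
with constants depending on the domain. The power rule with unit tolerances attains it.

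\textup{(b)} Suppose that it does not. Then for every $s$ there is $c>0$ such that, for all large $T$, some $(s,s^2)$-bounded sequence of ballots with $N\le4T^2$ has $\max_iD_i\ge cT$ for all decisions.
\end{theorem}

Convex sets in $\mathbb R^m$ have $h=m+1$, and they have the colorful Helly property by a theorem of Lov\'asz \citep[see][]{barany}. So spatial voting has rate $T^{1-1/(m+1)}$, and voting with intervals on a line has rate $\sqrt T$, although there are infinitely many options. If an option settles $m$ yes/no issues and a ballot prescribes some of them, then $h=2$ although $k=2^m$. For $k$ unrestricted options, the proof gives the bound $330\,T^{1-1/k}(C\lceil\ln N\rceil)^{1/k}$. In particular, the rate of \citet{kss} is reached efficiently.

The remaining sections prove Theorems~\ref{thm:hall}, \ref{thm:main}, \ref{thm:lower} and \ref{thm:domains}, in this order.

\section{Proof of Theorem \ref{thm:hall}}\label{sec:hall}

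Consider any play of the power rule. Let $w^r$ be the weights at the start of round $r$, and let
\[
\mu_r=\min_{\theta\in O}\ \sum_{i:\ \theta\notin B_i^r}w_i^r
\]
be the weight of the agents dissatisfied in that round. For an interval $R$ of rounds, let $w^R$ be the weights after its last round, and put $U_R=\sum_i\tau_iw_i^R$. Weights never decrease, so $w^r\le w^R$ and $\mu_r\le U_R$ for $r\in R$.

\begin{lemma}\label{lem:power}
Suppose that $\sum_{r\in R}\mu_r\le F\,U_R$ for every interval $R$ of at most $2T/p$ rounds. Then $D_i\le30p\,\tau_i\max\{1,F\}$ for all $i$.
\end{lemma}
\begin{proof}
This is trivial if $T<p$. Otherwise, split the play into $p$ nonempty intervals of at most $\lceil T/p\rceil\le2T/p$ rounds. Put $x_i=p+D_i/\tau_i$, and let $M_j$ be the value of $(\sum_ix_i^p)^{1/p}$ after $j$ intervals. Then $M_0=pN^{1/p}\le ep$.

When $i$ is dissatisfied, $x_i^p$ grows by at most $p(x_i+1)^{p-1}/\tau_i\le ep\,w_i$, since $x_i\ge p$. For the $j$-th interval $R$, H\"older's inequality gives $U_R=\sum_ix_i^{p-1}\le N^{1/p}M_j^{p-1}\le eM_j^{p-1}$. Hence
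\[
M_j^p-M_{j-1}^p\le ep\sum_{r\in R}\mu_r\le e^2pF\,M_j^{p-1}.
\]
In particular, $M_j\ge2e^2pF$ implies $M_{j-1}\ge2^{-1/p}M_j$.

Suppose that $M_p\ge4e^2pF$. Going backward, we obtain $M_j\ge2^{-(p-j)/p}M_p\ge M_p/2$ for every $j$, and so $M_p\le2M_0\le2ep$. In any case, $D_i/\tau_i\le M_p\le\max\{4e^2pF,\,2ep\}$.
\end{proof}

Fix an interval $R$ of at most $t=2T/p$ rounds. For $0<u\le1$, let $n(u)$ be the number of rounds $r\in R$ with $\mu_r\ge uU_R$. Let $Z_u$ be a sample of agents with the weights $d\,w^R/(uU_R)$. In each of these $n(u)$ rounds, every option is disapproved by weight at least $d$ in this scaling. So $Z_u$ is in conflict there with probability at least $1/2$. Therefore
\begin{equation}\label{eq:sample}
\sum_{r\in R}\mu_r=U_R\int_0^1n(u)\,du,\qquad n(u)\le\min\{t,\ 2\,\E\conf(Z_u)\}.
\end{equation}
By the hypothesis of the theorem, $\E\conf(Z_u)\le G\,\E\,\tau(Z_u)\le Gd/u$. Using $\min\{a,b\}\le2/(a^{-1}+b^{-1})$, we get
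\[
\int_0^1n(u)\,du\le\int_0^1\frac{2\,du}{1/t+u/(2Gd)}=4Gd\ln\Big(1+\frac{t}{2Gd}\Big)=4Gd\ln(1+T/X).
\]
Lemma~\ref{lem:power} with this value of $F$ proves the theorem.

\section{Proof of Theorem \ref{thm:main}}

We would like to use the indices as tolerances. However, they depend on the future, and their definition involves all groups. We deal with the first difficulty by letting each agent vote through a succession of proxies. We deal with the second by inspecting only a few groups chosen according to the current weights.

Let $\Lambda=\lceil\log_2T\rceil$. For every agent $i$ and every \emph{level} $a\in\{0,\dots,\Lambda\}$, introduce a \emph{proxy} $(i,a)$ with tolerance $2^a$. There are $V=N(\Lambda+1)$ proxies. Each agent has a current level, initially $0$. Her proxy of that level casts her ballot, and her other proxies approve everything. All decisions will be made by the power rule for the $V$ proxies. Accordingly, in this section $p=\lceil\ln V\rceil$, and the notation $w^r$, $w^R$, $\mu_r$, $U_R$ refers to the proxies.

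Levels can rise after the ballots of a round are revealed and before the decision is made. Let $i$ be an agent of current level $a$. A group $S\ni i$ of real agents \emph{certifies} $i$ in round $r$ if, counting the rounds $1,\dots,r$ only,
\[
\conf(S)>2^a|S|\qquad\text{and}\qquad\cl(i,S)>2^a.
\]
We will \emph{promote} an agent to the next level only when some group certifies her. This implies $2^a<\kappa_i\le T$. So levels never exceed $\Lambda$, and the final level $a_i$ of agent $i$ satisfies
\begin{equation}\label{eq:level}
2^{a_i}\le\max\{1,2\kappa_i\}.
\end{equation}

For a set $Z$ of proxies, let $Z[a]$ be the group of agents who have a proxy of level at least $a$ in $Z$. Call $Z$ \emph{quiet} if none of the groups $Z[0],\dots,Z[\Lambda]$ certifies anybody. The key observation is that quiet sets obey the condition of Theorem~\ref{thm:hall}, even if they grow with time.

\begin{lemma}\label{lem:count}
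Let $R$ be an interval of rounds. Let $Z^r$, $r\in R$, be subsets of a set $Z$ of proxies such that $Z^r\subseteq Z^{r'}$ for $r\le r'$. Then there are at most $3\tau(Z)$ rounds $r\in R$ in which, at the moment of decision, $Z^r$ is both quiet and in conflict.
\end{lemma}
\begin{proof}
In each such round, pick a minimal subset of $Z^r$ that is in conflict. It contains no proxy that approves everything, so all its members are current proxies. Let $(i,a)$ be a member of the lowest level. We say that the round has \emph{type} $a$ and is \emph{charged} to $(i,a)$. The agents behind the picked proxies form a minimal group in conflict, which contains $i$ and lies in $Z^r[a]$. So in round $r$ the group $Z^r[a]$ is in conflict and $i$ clashes with it. Both facts about round $r$ also hold for the larger groups $Z^{r'}[a]$ with $r'\ge r$.

Consider a round $r$ charged to $(i,a)$. Suppose that it is neither among the first $2^a|Z[a]|$ rounds of type $a$, nor among the first $2^a$ rounds charged to $(i,a)$. Then, up to and including round $r$, the group $Z^r[a]$ was in conflict more than $2^a|Z[a]|\ge2^a|Z^r[a]|$ times, and $i$ clashed with it more than $2^a$ times. The current level of $i$ is $a$, so $Z^r[a]$ certifies $i$. This contradicts the quietness of $Z^r$.

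Hence the number of rounds in question is at most
\[
\sum_a2^a|Z[a]|+\sum_{(i,a)\in Z}2^a\ \le\ \sum_{(i,b)\in Z}\ \sum_{a\le b}2^a+\tau(Z)\ \le\ 3\tau(Z).\qedhere
\]
\end{proof}

\begin{remark}
If running time is of no concern, we can keep promoting until no group certifies anybody. Then all sets are quiet, and by Lemma~\ref{lem:count} the proxies satisfy the hypothesis of Theorem~\ref{thm:hall} with $G=3$. Together with \eqref{eq:level}, this gives the bound of Theorem~\ref{thm:main} in every domain of dimension at most $d$, with $d$ in place of $\ln k$.
\end{remark}

For an efficient strategy we need a small explicit substitute for $w$-samples. The construction is standard, and uses two facts from the survey of \citet{hlw}.
\begin{itemize}
\item For every $q$ there is an explicit $8$-regular multigraph on $\mathbb Z_q^2$ whose normalized nontrivial eigenvalues have absolute value at most $\lambda=5\sqrt2/8$ \citep{gabber}.
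\item In a regular graph with this eigenvalue bound, a random walk with $\ell$ vertices and a uniform start stays inside a set of density $\beta$ with probability at most $(\beta+\lambda)^{\ell-1}$ \citep{aks}.
\end{itemize}

\begin{lemma}\label{lem:tests}
There are a number $\ell=O(\ln k)$ and a list $Y$ of size polynomial in $V$ and $k$ with the following properties. Each $y\in Y$ defines a polynomial-time map from weight vectors $w$ to sets $Z_y(w)$ of proxies, and $w\le w'$ implies $Z_y(w)\subseteq Z_y(w')$. For uniformly random $y\in Y$:
\begin{enumerate}
\item[\textup{(i)}] $\Pr[v\in Z_y(w)]\le\ell w_v$ for every proxy $v$;
\item[\textup{(ii)}] $\Pr[Z_y(w)\cap A=\varnothing]\le1/(2k)$ for every set $A$ with $\sum_{v\in A}w_v\ge10$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a prime $q\in[V,2V]$ and identify the proxies with distinct residues modulo $q$. For $(b,c)\in\mathbb Z_q^2$, let
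\[
Z_{b,c}(w)=\{v:\ (bv+c)\bmod q<\lfloor qw_v\rfloor\}.
\]
For uniform $(b,c)$, the events $v\in Z_{b,c}(w)$ are pairwise independent and have probabilities $\min\{1,\lfloor qw_v\rfloor/q\}\le w_v$. Let $A$ be as in (ii), and put $\xi=|Z_{b,c}(w)\cap A|$. If some $v\in A$ has $w_v\ge1$, then $\xi>0$ always. Otherwise $\E\xi\ge10-V/q\ge9$, and
\[
\Pr[\xi>0]\ge\frac{(\E\xi)^2}{\E\xi^2}\ge\frac{\E\xi}{1+\E\xi}\ge\frac9{10}.
\]
Let $Y$ list the $q^28^{\ell-1}$ walks with $\ell$ vertices in the above multigraph. Let $Z_y(w)$ be the union of the sets $Z_{b,c}(w)$ along the walk $y$. Each vertex of a random walk is uniform, which gives (i). The probability in (ii) is at most $(0.1+\lambda)^{\ell-1}\le0.99^{\ell-1}$, so $\ell=O(\ln k)$ suffices.
\end{proof}

We can now state the strategy. After the ballots of round $r$ are revealed, it does the following.
\begin{enumerate}
\item Compute the least disapproving weight $\mu$ of an option, using the weights $w^r$ and the current levels. If $\mu=0$, go to step 3. Otherwise let $\nu$ be the integer power of $2$ with $\nu\le\mu<2\nu$.
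\item If one of the sets $Z_y(10w^r/\nu)$, $y\in Y$, is not quiet, promote one certified agent and return to step 1.
\item Choose an option by the power rule.
\end{enumerate}
Promotions do not change the weights. They only change which proxies cast the ballots.

There are at most $N\Lambda$ promotions in the whole play. Quietness is easy to test: $i$ clashes with $S$ exactly when, for some option $\theta$, the members of $S$ approving $\theta$ are in conflict together with $i$. The weights are rationals of polynomial length. So the running time is polynomial. We have not optimized its degree in $k$, which is large because of Lemma~\ref{lem:tests}.

It remains to check the hypothesis of Lemma~\ref{lem:power}. Fix a play, an interval $R$ and an integer power $\nu$ of $2$. Let $n_\nu$ be the number of rounds $r\in R$ with $\nu\le\mu_r<2\nu$. At the moment of decision in such a round, all sets $Z_y(10w^r/\nu)$ are quiet. Moreover, every option has disapproving weight at least $10$ with respect to $10w^r/\nu$. By (ii) and the union bound over the options, at least half of these sets are in conflict.

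For each fixed $y$, apply Lemma~\ref{lem:count} to the increasing sets $Z^r=Z_y(10w^r/\nu)$, which lie in $Z=Z_y(10w^R/\nu)$. Averaging over $y$ and using (i), we obtain
\[
\frac{n_\nu}2\le3\,\E_y\,\tau\big(Z_y(10w^R/\nu)\big)\le\frac{30\,\ell\,U_R}{\nu}.
\]
So these rounds contribute at most $2\nu n_\nu\le120\,\ell\,U_R$ to $\sum_{r\in R}\mu_r$. The rounds with $\mu_r<U_R/T$ contribute at most $U_R$ together. The remaining ones have $U_R/(2T)<\nu\le U_R$, which leaves at most $\log_2T+2$ values of $\nu$. Thus Lemma~\ref{lem:power} applies with
\[
F=1+120\,\ell\,(\log_2T+2)=O(\ln k\ln T),
\]
and proxy $(i,a)$ is dissatisfied at most $30pF\,2^a$ times.

The dissatisfaction of agent $i$ is the total dissatisfaction of her proxies of levels $0,\dots,a_i$. By \eqref{eq:level}, it is at most $60pF\max\{1,2\kappa_i\}$. Since $p=O(\ln(N\ln T))$, the theorem follows.

\section{Proof of Theorem \ref{thm:lower}}

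We start with a way to repeat a hard instance, which is used again in the next section. A \emph{stage of value $a>0$} is a fixed sequence of ballots for $mn$ \emph{cells}, grouped into $m\ge2$ \emph{sides} of $n$ cells each. We require that, for any decisions, the cells of some side have average dissatisfaction at least $a$.

To play a stage, the Adversary distributes the \emph{active} agents equally among the cells, and makes the leftovers inactive. Active agents cast the ballots of their cells. Inactive agents approve everything for the rest of the play. Initially all agents are active.

\begin{lemma}\label{lem:repeat}
If $N\ge mn(4m)^{L-1}$, the Adversary can force dissatisfaction $La/2$ by playing the stage at most $L$ times. After each stage, all agents that remain active come from one side.
\end{lemma}
\begin{proof}
After a stage, take a side with average at least $a$, and let $\xi$ be the dissatisfaction of its random cell in this stage. There is an integer $j\ge1$ with $\Pr[\xi\ge ja/2]\ge2^{-j}$. Indeed, otherwise $\E\xi<\frac a2(1+\sum_{j\ge1}2^{-j})=a$. Keep active only the agents in the cells of this side with $\xi\ge ja/2$.

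If $N'\ge mn$ agents were active, each cell received at least $N'/(2mn)$ of them. So at least $N'2^{-j}/(2m)\ge N'(4m)^{-j}$ remain. Continue while the sum of the numbers $j$ is below $L$; during this time at least $mn$ agents are active. At the end, any active agent has been dissatisfied at least $La/2$ times.
\end{proof}

We may assume $T\ge4$ and $G\ge94$. Otherwise $T$ is bounded, $X\ln(1+T/X)\le T$, and a single disagreement between two agents suffices. Consider positive integers $g,\ell,L,J$ with
\begin{equation}\label{eq:param}
g\le G/94,\qquad \ell\le\log_2k-1,\qquad L\le1+\tfrac16\log_2N,\qquad g\ell L\,2^{J+1}\le T,
\end{equation}
and put $n=\ell2^J\le T/2$.

Our stage has $g\ell2^j$ rounds of \emph{scale} $j$ for each $j=1,\dots,J$, so its length is below $g\ell2^{J+1}$. For every round of scale $j$, choose $2^\ell$ subsets of $\{1,\dots,n\}$ of size $n2^{-j}$. All choices are uniform and independent. A set $Q\subseteq\{1,\dots,n\}$ \emph{pierces} a round if it meets all its $2^\ell$ subsets.

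\begin{lemma}\label{lem:pierce}
With positive probability, every set $Q$ pierces at most $G|Q|$ rounds.
\end{lemma}
\begin{proof}
Fix $Q$ of size $s\ge1$ and a round of scale $j$. Put $x=s2^{-j}$ and $y_j=8x/\ell$. We claim that $Q$ pierces the round with probability at most $\min\{1,y_j^2\}$. We may assume $x<\ell/8$, and hence $s<n/8$.

If $x\le1/2$, the probability is at most $x^{2^\ell}\le4x^22^{-\ell}$, because $Q$ meets one random subset with probability at most $x$. If $x>1/2$, we use that $Q$ misses one random subset with probability at least
\[
(1-2s/n)^{n2^{-j}}\ge2^{-4x}\ge2^{-\ell/2}.
\]
Here we applied $1-z\ge4^{-z}$ for $0\le z\le1/2$. Then the piercing probability is at most $\exp(-2^{\ell/2})\le2^{-\ell}\le4x^22^{-\ell}$. In both cases the claim follows from $\ell^2\le2^{\ell+1}$.

Let $\xi$ be the number of rounds pierced by $Q$. The numbers $y_j$ form a geometric progression with ratio $1/2$, so
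\[
\E\xi\le\sum_jg\ell2^j\min\{1,y_j^2\}=8gs\sum_j\min\{1/y_j,\ y_j\}\le32gs.
\]
By independence, $\E\,2^\xi\le e^{\E\xi}\le2^{47gs}\le2^{Gs/2}$. Hence $\Pr[\xi>Gs]\le2^{-Gs/2}\le T^{-s}\le(2n)^{-s}$. The sum over all nonempty $Q$ is at most $\sum_{s=1}^n2^{-s}<1$.
\end{proof}

Fix subsets with this property. The stage has two sides, each a copy of $\{1,\dots,n\}$. In every round there is one option for each side and each of the $2^\ell$ subsets. It is disapproved exactly by the cells of that subset on that side. This takes $2^{\ell+1}\le k$ options, and the remaining options duplicate one of them. A decision at scale $j$ dissatisfies a $2^{-j}$ fraction of one side. These fractions add up to $g\ell J$, so the stage has value $g\ell J/2$.

We have $2n\le\sqrt N$ and $8^{L-1}\le\sqrt N$. So Lemma~\ref{lem:repeat} forces dissatisfaction $g\ell LJ/4$ within $T$ rounds. In any remaining rounds, everybody approves everything.

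Let us check that $\gamma\le G$. In each stage there is a side none of whose agents remain active; call it \emph{retired}. If a group $S$ is in conflict in a round of this stage, then the cells of the retired side that meet $S$ pierce this round. So $S$ has at most $G$ conflicts in the stage for each of its members on the retired side. The retired sides of different stages are disjoint, and thus $\conf(S)\le G|S|$.

Finally, we choose the parameters. Start with the largest $g,\ell,L$ allowed by the first three conditions of \eqref{eq:param}. Their product $P$ is $\Theta(X)$. If $P\le T/4$, take $J=\lfloor\log_2(T/P)\rfloor-1\ge1$, which gives dissatisfaction $\Omega(X\ln(1+T/X))$. Otherwise, decrease the factors exceeding $1$, one unit at a time, until the product is at most $T/4$. It is then still above $T/8$, and $J=1$ gives dissatisfaction $T/32\ge X\ln(1+T/X)/32$.

\section{Proof of Theorem \ref{thm:domains}}

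We first show that the colorful Helly property bounds the dimension. This is related to the theorem of \citet{holmsen} that it implies a fractional Helly property.

\begin{lemma}\label{lem:colorful}
If the colorful Helly property holds with $m\ge2$, then $h\le m$ and the dimension is at most $d=4m^{m+2}$.
\end{lemma}
\begin{proof}
Taking the same family $m$ times gives $h\le m$. Now consider a weighted list of ballots in which every option is disapproved by weight at least $d$.

There are sublists $K_1,K_2,\dots$, each in conflict and of size at most $m$, and numbers $z_j>0$ such that
\[
\sum_jz_j=d/m,\qquad\sum_{j:\ v\in K_j}z_j\le w_v\quad\text{for every ballot } v.
\]
They are found greedily. While $\sum_jz_j<d/m$, less than $d$ units of weight have been used. So the ballots with positive remaining weight are in conflict, and at most $m$ of them are already in conflict. Subtract equal amounts from these until one weight is exhausted or the sum reaches $d/m$.

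Make a Poisson number of independent picks, with mean $d/m=4m^{m+1}$. Each pick chooses $K_j$ with probability proportional to $z_j$, and then a uniform member of $K_j$. The numbers of times that different ballots are picked are independent Poisson variables with means at most $w_v$. Hence the picked set is stochastically dominated by a $w$-sample.

By the colorful Helly property, $m$ picks are in conflict with probability at least $m^{-m}$. By Chebyshev's inequality, there are at least $2m^{m+1}$ picks with probability at least $7/8$. These form $2m^m$ independent batches of $m$ picks. So a conflict appears with probability at least $7/8-e^{-2}>1/2$.
\end{proof}

For the upper bound in (a), let the dimension be at most $d$ and put $b=\max\{1,d/h\}$. We use \eqref{eq:sample} with unit tolerances. The sample $Z_u$ has total weight $d/u$. Whenever it is in conflict, so is one of its subgroups of size at most $h$. Therefore
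\[
\E\conf(Z_u)\le C\sum_{j=1}^h\frac{(d/u)^j}{j!}\le C\Big(\frac bu\Big)^h\sum_{j=1}^h\frac{h^j}{j!}\le C\Big(\frac{eb}u\Big)^h.
\]
With $t=2T/p$, this gives
\[
\int_0^1n(u)\,du\le\int_0^\infty\min\{t,\ 2C(eb/u)^h\}\,du=\frac{h}{h-1}\,eb\,t^{1-1/h}(2C)^{1/h}\le11\,b\,(T/p)^{1-1/h}C^{1/h}.
\]
By Lemma~\ref{lem:power}, $D_i\le330\,b\,T^{1-1/h}(Cp)^{1/h}$ if $T\ge p$, and for $T<p$ this bound is trivial. For $k$ unrestricted options we have $h=k\ge\ln2k$, so $b=1$.

For the lower bound in (a), we repeat the instance from Proposition 1 of \citet{kss}. We may assume $C\le T$. Take a minimal family $B_1,\dots,B_h$ in conflict, and $h$ sides of $n$ cells. For every choice of one cell on each side, the stage has $C$ rounds in which the chosen cell of side $j$ casts $B_j$ and all other cells approve everything. It has length $Cn^h$. Every decision dissatisfies a cell, so its value is $Cn^{h-1}/h$.

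A group of at most $h$ agents can be in conflict during a stage only if it has exactly one member on each side. It then has $C$ conflicts in this stage, and none later, because only one side remains active. So the play of Lemma~\ref{lem:repeat} is $(h,C)$-bounded. Put
\[
L=\min\Big\{\Big\lfloor\frac TC\Big\rfloor,\ 1+\Big\lfloor\frac{\ln N}{2\ln4h}\Big\rfloor\Big\},\qquad n=\Big\lfloor\Big(\frac T{LC}\Big)^{1/h}\Big\rfloor\ge1 .
\]
Then $LCn^h\le T$, $hn\le h\sqrt T\le\sqrt N$ and $(4h)^{L-1}\le\sqrt N$. The Adversary forces dissatisfaction
\[
\frac{LCn^{h-1}}{2h}\ge\frac{T^{1-1/h}(LC)^{1/h}}{h2^h}.
\]
Since $LC=\Omega(\min\{T,C\ln N\})$, this proves (a).

For (b), suppose first that some minimal family in conflict has size $h'>s$. Let $h'$ agents cast these ballots in every round. No group of size at most $s$ is ever in conflict, and somebody is dissatisfied at least $T/h'$ times.

Otherwise $h\le s$. Let $T\ge s$ and take a prime $q\in[T,2T]$. The colorful Helly property fails for $m=q$. So there are $q$ families, each in conflict, such that no choice of one ballot from each is in conflict. Passing to minimal subfamilies, we may assume that each has at most $s$ ballots.

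The agents are the $q^2\le4T^2$ points of the plane $\mathbb Z_q^2$. In round $r$, split the plane into the $q$ parallel lines of slope $r$. The agents on the $j$-th line cast the ballots of the $j$-th family, each ballot being cast at least $\lfloor q/s\rfloor\ge q/(2s)$ times. Every decision dissatisfies at least a $1/(2s)$ fraction of every line. Hence some agent is dissatisfied at least $T/(2s)$ times.

On the other hand, a group can be in conflict in round $r$ only if two of its members lie on a common line of slope $r$. For each pair this happens in at most one round. So a group of at most $s$ agents has at most $\binom s2$ conflicts, which completes the proof.

\end{document}
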